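\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}
\newenvironment{remark}
 {\refstepcounter{equation}\medskip\noindent{\bf Remark \theequation.}}
 {\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\zed}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}

\title{Tame and wild endomorphisms of the Weyl division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be the quotient division ring of the first Weyl algebra $A$. Call an endomorphism of $D$ tame if it is a composite of automorphisms and changes of variable. We determine all tame endomorphisms that are given by differential operators with rational coefficients. As a consequence, the generalized Dixmier conjecture holds for tame maps: a tame homomorphism between domains Morita equivalent to $A$ is an isomorphism.

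We also show that $\End(D)$ is not generated by the tame endomorphisms, even together with all endomorphisms of index below a fixed bound. Finally, we construct operators $P,Q\in A[y^{-1}]$ of orders $10$ and $15$ with $PQ-QP=1$, which quantize Birch's extremal pair of polynomials. The generalized Dixmier conjecture for wild maps is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
Let $A=\C\{x,y\}/(xy-yx-1)$ be the first Weyl algebra. The rings that share its module theory are well understood. By work of Stafford \cite{St}, Berest and Wilson \cite{BW}, and Kouakou, there is one domain Morita equivalent to $A$ for each non-negative integer. Sierra \cite{Si} found all $\zed$-graded rings with the same graded module category as $A$; one of them is an idealizer in the localization $T=A[y^{-1}]$.

Much less is known about the homomorphisms between such rings. The central problem is the following conjecture. The case of maps $A\to A$ is due to Dixmier \cite{Di}, and the general case to Berest, Eshmatov and Eshmatov; see \cite[\S1.2]{KF}.

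\begin{conjecture}\label{conj}
Every homomorphism between domains Morita equivalent to $A$ is an isomorphism.
\end{conjecture}

Zheglov \cite{Zh} has announced a proof for maps $A\to A$. Kanel-Belov and Fedorov \cite{KF} showed that the full conjecture would follow from the plane Jacobian conjecture, which is open. For the higher Weyl algebras, Dixmier's conjecture is now known to be false; see \cite{KK} and the references there.

All the domains in Conjecture~\ref{conj} have the same quotient division ring $D$, so a homomorphism between them extends to an endomorphism of $D$. The ring $D$ has many proper endomorphisms. For example, any nonconstant $r\in\C(y)$ defines one by
\[ y\mapsto r(y),\qquad x\mapsto r'(y)^{-1}x. \]
We call an endomorphism $\rho$ of $D$ a {\em change of variable} if $\rho(y)\in\C(y)$. An endomorphism is {\em tame} if it is a composite of changes of variable and arbitrary automorphisms of $D$, and {\em wild} otherwise. Denominators can cancel in a long composite. We therefore ask: can a tame endomorphism violate Conjecture~\ref{conj}? And is every endomorphism tame?

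We show that the answer to both questions is no. An endomorphism $\phi$ of $D$ is the same thing as a {\em Weyl pair}, that is, elements $P=\phi(x)$ and $Q=\phi(y)$ with $PQ-QP=1$. We regard $x$ as $d/dy$, so that $\C(y)[x]$ is the ring of differential operators with rational coefficients.

\begin{theorem}\label{ithm-class}
{\em (Theorem~\ref{thm-class})}
Let $\phi$ be given by a Weyl pair in $\C(y)[x]$. Then $\phi$ is tame if and only if $\phi\alpha$ is a change of variable for some automorphism $\alpha$ of $A$.
\end{theorem}

\begin{corollary}\label{icor-dix}
{\em (Corollary~\ref{cor-dix})}
A homomorphism between domains Morita equivalent to $A$ is an isomorphism if and only if its extension to $D$ is tame.
\end{corollary}

Thus Conjecture~\ref{conj} would follow if all endomorphisms of $D$ were tame. This fails in a strong form. The {\em index} of $\phi$ is the dimension of $D$ as a right $\phi(D)$-space.

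\begin{theorem}\label{ithm-wild}
{\em (Theorem~\ref{thm-wild})}
For every $N$, some endomorphism of $D$ is not a composite of tame endomorphisms and endomorphisms of index at most $N$.
\end{theorem}

The proof uses Weyl pairs in $T$ of orders $2m$ and $m(2m-1)$. Operators of these orders occur in the counterexamples to Dixmier's conjecture for the second Weyl algebra found by Kiselev ($m=2$) and Maeda (all $m$), as described in \cite[\S1]{KK}. We include a short construction but claim no novelty for these pairs; what we add is their wildness. Our last result is a pair whose orders are not of this form.

\begin{theorem}\label{ithm-birch}
{\em (Theorem~\ref{thm-birch})}
Let $c\in\C$, let $\theta=-xy$, and define elements of $T$ by
\begin{align*}
U&=y^{-2}(\theta-1), & K&=y^{-4}(\theta^2-1)(\theta+2)-cU,\\
F&=6UK+y^{-1}(2\theta-3), & H&=-6U^2K-y^{-3}(3\theta^2-3\theta-1).
\end{align*}
Then
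\begin{align*}
P&=H^2+F-6U^3,\\
Q&=\tfrac43H^3-8HU^3-16U^3H+2FH+12U^2-3K-\tfrac12y
\end{align*}
form a Weyl pair of orders $10$ and $15$, and the corresponding endomorphism of $D$ is wild.
\end{theorem}

By contrast, there is no Weyl pair of orders $2$ and $3$ over the function field of any curve \cite[\S1.3]{KF}. When $c=0$, the symbols of $P$ and $Q$ are the polynomials of degrees $10$ and $15$ that Birch found in studying small differences between squares and cubes \cite{BCHS}. To our knowledge this pair is new, although \cite{KK} mentions further families of examples that we have not seen.

We stress that we do not prove Conjecture~\ref{conj}. Our results show that any counterexample is wild, and that wild maps already appear once $y$ is inverted.

The paper is organized as follows. In Section~\ref{sec-limit} we attach a rational map of the plane to each endomorphism of $D$, by the method of Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK}. Section~\ref{sec-branch} contains two opposing results on its branch curves: a change of variable forces one of them to be smooth, while a nontrivial pair of differential operators forces all of them to be singular. In Section~\ref{sec-tame} we deduce Theorem~\ref{ithm-class} and Corollary~\ref{icor-dix}. Theorems~\ref{ithm-wild} and \ref{ithm-birch} are proved in Sections~\ref{sec-wild} and \ref{sec-birch}.

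We end with notation. Homomorphisms and Morita equivalences are $\C$-linear. The Weyl algebra over a commutative ring $R$ is $A(R)$. The {\em order} of an element of $\C(y)[x]$ is its degree in $x$. We put $\K=\C(X,Y)$ and $\omega=dX\wedge dY$.

\section{The classical limit of an endomorphism}\label{sec-limit}
For a prime $p$, let $k_p$ be the algebraic closure of $\mathbb F_p$. The ring $A(k_p)$ is Azumaya of rank $p^2$ over $k_p[x^p,y^p]$. Let $D_p$ be its quotient division ring, with center $Z_p=k_p(x^p,y^p)$. Let
\[ \iota_p:k_p(X,Y)\to Z_p \]
be the field isomorphism that sends $X$ to $x^p$, $Y$ to $y^p$, and each scalar to its $p$'th power.

Fix a nonprincipal ultrafilter on the primes; ``almost all $p$'' refers to this ultrafilter. The ultraproduct of the $k_p$ is algebraically closed of characteristic $0$ and has the cardinality of the continuum, and we identify it with $\C$. Then $A$, and hence $D$, embeds in the ultraproduct of the $D_p$. We write $(a_p)$ for a representative of $a\in D$.

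\begin{lemma}\label{lem-center}
Let $(P,Q)$ be a Weyl pair in $D$. For almost all $p$ we have $P_p^p=\iota_p(f_p)$ and $Q_p^p=\iota_p(g_p)$, where $f_p,g_p\in k_p(X,Y)$ have degree bounded independently of $p$ and have Jacobian $1$.
\end{lemma}
\begin{proof}
The division subring of $D_p$ generated by $Z_p$, $P_p$ and $Q_p$ is a central extension of a factor of $A(k_p)$. It therefore has dimension $p^2$ over its center. This center contains $Z_p$, and so equals $Z_p$. Hence $P_p^p,Q_p^p\in Z_p$.

Since $P_p\notin Z_p$, for odd $p$ its reduced norm is $P_p^p$. Write $P=a^{-1}b$ with $a,b\in A$. Then $P_p^p=\Nrd(a_p)^{-1}\Nrd(b_p)$. The element $\Nrd(a_p)$ lies in $k_p[x^p,y^p]$. By Wedderburn's factorization theorem it is a product of $p$ conjugates of $a_p$, so its total degree in $x,y$ is $p\deg a$. The same holds for $b$, which gives the bound.

For the Jacobian we follow \cite{BK}. The relation $PQ-QP=1$ follows from finitely many identities in $A$ after inverting finitely many nonzero elements. Choose a finitely generated subring $R\subset\C$, smooth over $\zed$, that contains all the coefficients involved. For almost all $p$ there is a homomorphism $R\to k_p$, and together these induce the inclusion of $R$ in $\C$. By smoothness, each lifts to the ring $W_2(k_p)$ of Witt vectors of length two. So $(P_p,Q_p)$ lifts to a Weyl pair in the localization of $A(W_2(k_p))$ at the elements that are nonzero modulo $p$.

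This localization is flat over $\zed/p^2$. Taking lifts to it, the formula $\{u,v\}=[\tilde u,\tilde v]/p \bmod p$ defines a $k_p$-linear Poisson bracket on $Z_p$. Every Weyl pair satisfies
\[ [P^p,Q^p]=\sum_{i=1}^p i!\binom pi^2Q^{p-i}P^{p-i}\equiv p!\pmod{p^2}. \]
Thus $\{P_p^p,Q_p^p\}=\{x^p,y^p\}=-1$, and the Jacobian is $1$.
\end{proof}

Let $\phi$ be the endomorphism given by $(P,Q)$. By the degree bound, $(f_p)$ and $(g_p)$ define $f,g\in\K$ with $df\wedge dg=\omega$. The {\em classical limit} of $\phi$ is the endomorphism $\bar\phi$ of $\K$ with $\bar\phi(X)=f$ and $\bar\phi(Y)=g$. The {\em degree} of $\phi$ is $\deg\phi=[\K:\C(f,g)]$.

\begin{proposition}\label{prop-limit}
$(1)$ We have $\overline{\phi\psi}=\bar\phi\,\bar\psi$. In particular, degree is multiplicative and automorphisms have degree $1$.

$(2)$ If $P\in\C(y)[x]$ has order $n$, then $f\in\C(Y)[X]$ has degree $n$ in $X$. The same holds for $Q$ and $g$.

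$(3)$ The degree of $\phi$ is at most its index.
\end{proposition}
\begin{proof}
(1) For almost all $p$ the elements $f_p,g_p$ are algebraically independent. So $(P_p,Q_p)$ defines an endomorphism $\phi_p$ of $D_p$ that preserves $Z_p$. For each $a\in D$ we have $\phi(a)_p=\phi_p(a_p)$ for almost all $p$. Hence $(\phi\psi)_p=\phi_p\psi_p$ for almost all $p$, and we restrict to $Z_p$.

(2) The central element $P_p^p$ lies in $k_p(y)[x]$ and has order $pn$.

(3) Suppose that $D=\sum_{i=1}^ra_i\phi(D)$. Reduce the expressions for $1$, $xa_i$ and $ya_i$ modulo $p$. We find that $\sum_i(a_i)_p\phi_p(D_p)$ is a left $A(k_p)$-module containing $1$. It is finite-dimensional over $\phi_p(D_p)$, so nonzero elements of $A(k_p)$ act on it bijectively, and it equals $D_p$. Thus
\[ [Z_p:\phi_p(Z_p)]=[D_p:\phi_p(D_p)]\leq r. \]
On the other hand, some point of $\C^2$ has $\deg\phi$ distinct preimages at which $(f,g)$ is regular and \'etale. This persists for almost all $p$, so $[Z_p:\phi_p(Z_p)]\geq\deg\phi$.
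\end{proof}

\section{Branch curves}\label{sec-branch}
This section is commutative. Let $f,g\in\K$ satisfy $df\wedge dg=\omega$, and write $\K_0=\C(f,g)$ and $\Aff^2=\Spec\C[f,g]$. A {\em branch curve} of a finite extension of $\K_0$ is an irreducible curve in $\Aff^2$ whose valuation ramifies in the extension. Every proper finite extension has a branch curve, by purity of the branch locus and the simple connectivity of $\Aff^2$.

\begin{lemma}\label{lem-smooth}
Suppose that $\K_0=\C(\xi,\eta)$ and $d\eta\wedge d\xi=df\wedge dg$. Let $C\subset\Aff^2$ be an irreducible curve on which $\xi$ is constant, possibly with value $\infty$. Then $C$ is smooth.
\end{lemma}
\begin{proof}
Call a smooth projective model of $\K_0$ {\em good} if $df\wedge dg$ does not vanish along any curve on it. The model $\PP^1\times\PP^1$ with coordinates $\xi,\eta$ is good.

Let $S$ be a good model, and suppose that a curve $E\subset\Aff^2$ is contracted to a point $o\in S$. A 2-form that is regular at $o$ vanishes along every divisor centered at $o$. But $df\wedge dg$ has order $0$ along $E$, so $o$ lies on the polar divisor. If the polar divisor has multiplicity $\mu\geq1$ at $o$, then the form has order $1-\mu\leq0$ along the exceptional curve of the blowup of $o$. Hence this blowup is good.

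Only finitely many curves are contracted, and each appears on the model after finitely many such blowups. We obtain a good iterated blowup $S$ of $\PP^1\times\PP^1$ such that $j:\Aff^2\dashrightarrow S$ contracts no curve. If $j$ were undefined at a point of $\Aff^2$, then $j^{-1}$ would contract a curve of $S$ to that point, and $df\wedge dg$ would vanish along this curve. So $j$ is a quasi-finite birational morphism. By Zariski's main theorem it is an open immersion.

As $\xi$ is constant on $C$, the closure of $j(C)$ is the strict transform of a fiber of $\xi$ or of an exceptional curve. In either case it is smooth.
\end{proof}

The next lemma is due to Nguyen Van Chau \cite{Ch} when $f$ and $g$ are polynomials. We need to allow denominators in $Y$, and we give a direct proof.

\begin{lemma}\label{lem-ratio}
Suppose that $f,g\in\C(Y)[X]$ have degrees $n,m\geq1$ in $X$. Then every branch curve $C$ of $\K/\K_0$ is parametrized by two polynomials whose degrees are in the ratio $n:m$.
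\end{lemma}
\begin{proof}
Let $v$ be a ramified valuation of $\K$ over $C$. A valuation trivial on $\C(Y)$ is either the degree valuation, where $f$ has a pole, or comes from a prime of $\C(Y)[X]$, where $(f,g)$ is \'etale. So $v$ lies over a point of the projective $Y$-line. Let $\pi$ be a local parameter there, and normalize so that $v(\pi)=1$.

Let $\Omega$ be the algebraic closure of $\C(Y)$. Extend $v$ to $\Omega(X)$, and regard elements of $\Omega$ as Puiseux series in $\pi$. The residue field of $v$ is transcendental over $\C$. Therefore $v$ is the Gauss valuation in a variable $Z$, where $X=X_0+\epsilon Z$ with $X_0,\epsilon\in\Omega$. The polynomials $f,g\in\Omega[Z]$ have integral coefficients, and their reductions $f_0,g_0\in\C[Z]$ parametrize $C$. After adding constants we may assume that both reductions are nonzero. The argument is symmetric in $f$ and $g$, so assume that $f_0$ is nonconstant.

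Let $\partial=\pi\,\partial/\partial\pi$, with $Z$ held fixed. The equation $df\wedge dg=\omega$ becomes
\begin{equation}\label{eq-jac}
f_Z\,\partial g-g_Z\,\partial f=\kappa,\qquad\text{where }\kappa=\epsilon\,\partial Y\in\Omega.
\end{equation}
Since $\partial$ sends integral series to series of positive valuation, $v(\kappa)>0$.

For $r\geq0$, let $v_r$ be the monomial valuation with $v_r(\pi)=1$ and $v_r(Z)=-r$. Put $a(r)=-v_r(f)$ and $b(r)=-v_r(g)$. These functions are continuous, piecewise linear and convex, and vanish at $0$. Their initial slopes are $\deg f_0$ and $\deg g_0$, and their final slopes are $n$ and $m$. In particular $a(r)\geq r$ and $b(r)\geq0$.

Fix $r>0$ at which both are differentiable. The $v_r$-leading terms of $f$ and $g$ are monomials
\[ \alpha\,\pi^{ra'-a}Z^{a'}\qquad\text{and}\qquad\beta\,\pi^{rb'-b}Z^{b'}. \]
Their contribution to the left side of \eqref{eq-jac} is $\alpha\beta(ab'-a'b)$ times a monomial of value $r-a-b$, and all other contributions have larger value. As $r-a-b\leq0<v(\kappa)$, we must have $ab'=a'b$. So $b/a$ is constant for $r>0$. Comparing small and large $r$ gives $\deg g_0/\deg f_0=m/n$.
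\end{proof}

We combine this with the theorem of Abhyankar and Moh \cite{AM}: if two nonconstant polynomials define a closed embedding $\Aff^1\to\Aff^2$, then one of their degrees divides the other.

\begin{corollary}\label{cor-sing}
In the situation of Lemma~\ref{lem-ratio}, suppose that neither of $n,m$ divides the other. Then $\K\neq\K_0$, and every branch curve of $\K/\K_0$ is singular.
\end{corollary}
\begin{proof}
Let $\Sigma$ be a nonempty open subset of the $Y$-line on which the coefficients of $f$ and $g$ are regular and the leading ones do not vanish. Then $(f,g):\Aff^1\times\Sigma\to\Aff^2$ is \'etale. If $\K=\K_0$ it is an open immersion. Its restriction to a fiber $\Aff^1$ is finite, and so is a closed embedding of degrees $n,m$. This contradicts \cite{AM}.

By Lemma~\ref{lem-ratio}, a branch curve has normalization $\Aff^1$, and the normalization map has degrees in the ratio $n:m$. By \cite{AM} again, this map is not an embedding.
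\end{proof}

\section{Classifying tame Weyl pairs}\label{sec-tame}
We say that a Weyl pair in $\C(y)[x]$ is {\em reduced} if its orders are positive and neither divides the other.

\begin{proposition}\label{prop-reduced}
Let $\phi$ be given by a reduced Weyl pair. Then $\deg\phi>1$, and there is no factorization $\phi=\psi\rho\alpha$ in $\End(D)$ in which $\deg\alpha=1$ and $\rho$ is a change of variable of degree greater than $1$. In particular, $\phi$ is wild.
\end{proposition}
\begin{proof}
Let $f=\bar\phi(X)$ and $g=\bar\phi(Y)$. By Proposition~\ref{prop-limit}(2), Corollary~\ref{cor-sing} applies, so $\deg\phi>1$.

Suppose that a factorization exists. We have $\bar\rho(Y)=r(Y)$ for some $r\in\C(Y)$. Since $\bar\rho$ preserves $\omega$, we have $\bar\rho(X)\in X/r'(Y)+\C(Y)$. Thus $Y$ generates $\K$ over $\bar\rho(\K)$. Put
\[ \xi=\bar\psi\bar\rho(Y),\qquad\eta=\bar\psi\bar\rho(X),\qquad\sigma=\bar\psi(Y). \]
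As $\bar\alpha$ is surjective, $\K_0=\C(\xi,\eta)$. Also $d\eta\wedge d\xi=\omega=df\wedge dg$. The field $\bar\psi(\K)=\K_0(\sigma)$ is a proper extension of $\K_0$, and so has a branch curve $C$.

Because $r(\sigma)=\xi$, this extension is unramified at every valuation that is trivial on $\C(\xi)$. So $\xi$ is constant on $C$, and $C$ is smooth by Lemma~\ref{lem-smooth}. But $C$ is also a branch curve of $\K/\K_0$, contradicting Corollary~\ref{cor-sing}.

Finally, a tame endomorphism of degree greater than $1$ has such a factorization: take for $\rho$ its rightmost factor of degree greater than $1$.
\end{proof}

\begin{theorem}\label{thm-class}
Let $\phi$ be given by a Weyl pair in $\C(y)[x]$. Then $\phi$ is tame if and only if $\phi\alpha$ is a change of variable for some automorphism $\alpha$ of $A$.
\end{theorem}
\begin{proof}
The condition is sufficient by definition. Conversely, let $\phi$ be tame, and let $P$ and $Q$ have leading terms $a(y)x^n$ and $b(y)x^m$. If $n,m\geq1$, then by Proposition~\ref{prop-reduced} one order divides the other, say $m=dn$. The coefficient of $x^{n+m-1}$ in $PQ-QP$ is $nab'-ma'b$. It vanishes, so $b=\kappa a^d$ with $\kappa\in\C$.

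Replacing $Q$ by $Q-\kappa P^d$ composes $\phi$ with an automorphism of $A$ and lowers $n+m$. After finitely many steps one of the orders is $0$. Using the automorphism $(x,y)\mapsto(-y,x)$ if necessary, we obtain $Q\in\C(y)$.
\end{proof}

The quotient ring of a domain Morita equivalent to $A$ is isomorphic to $D$. Two such isomorphisms differ by an automorphism of $D$, so it makes sense to ask whether a homomorphism between these domains is tame.

\begin{corollary}\label{cor-dix}
Let $B'$ and $B$ be domains Morita equivalent to $A$. A homomorphism $\phi:B'\to B$ is an isomorphism if and only if it is tame.
\end{corollary}
\begin{proof}
An isomorphism is clearly tame. Suppose that $\phi$ is tame. Since $B'$ is simple, we need only prove surjectivity.

First let $B'=A$. We may write $B=\{b\in D\mid bM\subseteq M\}$, where $M\subset D$ is a nonzero finitely generated right $A$-module. The ring $\C(y)[x]$ is a principal ideal domain, so after multiplying $M$ on the left by an element of $D$ we may assume that $M\cdot\C(y)[x]=\C(y)[x]$. Then $B\subseteq\C(y)[x]$, and $M\subseteq a^{-1}A$ for some nonzero $a\in\C[y]$.

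For the order filtration, the symbols of the elements of $M$ span a nonzero fractional ideal of the polynomial ring $\C[x,y]$. The symbol of an element of $B$ stabilizes this ideal, and so lies in $\C[x,y]$.

By Theorem~\ref{thm-class} we may assume that $Q\in\C(y)$. Then $P\in Q'(y)^{-1}x+\C(y)$. By the previous paragraph both $Q$ and $1/Q'$ are polynomials, so $Q$ is linear. The symbols of $P$ and $Q$ therefore generate $\C[x,y]$, and induction on order shows that $P$ and $Q$ generate $B$.

In general, choose a full idempotent $e$ in a matrix ring $M_r(B')$ such that $eM_r(B')e\cong A$. Over $D$, the matrix $e$ is conjugate to a matrix unit. Hence $e'=\phi(e)$ is a full idempotent of rank one in $M_r(B)$, and $e'M_r(B)e'$ is a domain Morita equivalent to $A$. On quotient rings, the induced map $eM_r(B')e\to e'M_r(B)e'$ agrees with $\phi$ up to automorphisms. It is thus tame, and so surjective. Since $1\in M_r(B')eM_r(B')$, it follows that $M_r(B')\to M_r(B)$ is surjective.
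\end{proof}

\section{Wild endomorphisms}\label{sec-wild}
We now need reduced pairs. They come from the following lemma, which is an algebraic form of differentiating an exponential integral with respect to its parameters.

\begin{lemma}\label{lem-integral}
Let $R$ be a subring of $D$, and let $\V$ be a free left $R$-module with basis $e_0,e_1,\ldots$. Let $\delta,\zeta,q$ be endomorphisms of $\V$ such that $\delta$ commutes with $\zeta$ and $q$, and $q\zeta-\zeta q=1$. Suppose that each $\delta e_j$ is a combination of $e_0,\ldots,e_{j+1}$ in which $e_{j+1}$ has nonzero coefficient.

Then $e_0$ is a basis for the cokernel of $\delta$ on $D\otimes_R\V$. The elements $P,Q\in D$ defined there by $\zeta e_0=Pe_0$ and $qe_0=Qe_0$ form a Weyl pair.
\end{lemma}
\begin{proof}
The elements $e_0,\delta e_0,\delta e_1,\ldots$ form a basis of $D\otimes_R\V$. The maps $\zeta$ and $q$ act $D$-linearly on the cokernel, so $e_0=(q\zeta-\zeta q)e_0=(PQ-QP)e_0$.
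\end{proof}

Fix a polynomial $\chi$ of degree $m\geq2$ with distinct roots. Define $E_j\in T$ by $E_0=1$ and $E_{j+1}=y^{-1}(\chi(x)E_j+jE_{j-1})$. Put
\[ \gamma(u,s)=\sum_{j=0}^{m-1}\frac{\chi^{(j+1)}(s)\,u^{2j+1}}{1\cdot3\cdots(2j+1)}=\int_0^u\chi'\Bigl(s+\frac{u^2-w^2}2\Bigr)\,dw. \]

\begin{proposition}\label{prop-KM}
The elements
\[ P=x+\tfrac12E_2,\qquad Q=y+\sum_{j=0}^{m-1}\frac{\chi^{(j+1)}(x)E_{2j+1}}{1\cdot3\cdots(2j+1)} \]
form a reduced Weyl pair of orders $2m$ and $m(2m-1)$. Its classical limit is
\[ f=X+\tfrac12Z^2,\qquad g=Y+\gamma(Z,X),\qquad\text{where }Z=\chi(X)/Y. \]
\end{proposition}
\begin{proof}
Let $\V=\C[y^{\pm1},u,\zeta]$, and put
\[ s=\zeta-\tfrac12u^2,\qquad G=ys+\int_0^u\chi(\zeta-\tfrac12w^2)\,dw. \]
The three operators
\[ x=\partial_y+G_y,\qquad\delta=\partial_u+G_u,\qquad q=\partial_\zeta+G_\zeta \]
commute. Here $G_y=s$, $G_u=\chi(s)-yu$ and $G_\zeta=y+\gamma(u,s)$.

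The operators $x$ and $y$ make $\V$ a $T$-module. It is free on the elements $e_j=u^j$, since $x^ie_j=s^iu^j$. We have
\[ \delta e_j=je_{j-1}+\chi(x)e_j-ye_{j+1}, \]
so Lemma~\ref{lem-integral} applies, and $e_j=E_je_0$ in the cokernel. This gives the formulas for $P$ and $Q$. Since $E_j$ has order $jm$, the orders are as stated.

The same construction makes sense over $k_p$ for almost all $p$, with cokernel free of rank one over $A(k_p)[y^{-1}]$. There we have Jacobson's formula $(\partial+b)^p=\partial^p+b^p+\partial^{p-1}(b)$. As $\partial^p$ kills Laurent polynomials, it gives
\[ x^p=s^p,\qquad\delta^p=\chi(s)^p-y^pu^p,\qquad q^p=y^p+\gamma(u,s)^p \]
on $\V$. On the cokernel $\delta^p=0$, so $s^p$ and $u^p$ act as $\iota_p(X)$ and $\iota_p(Z)$. Hence $\zeta^p$ and $q^p$ act as $\iota_p(f)$ and $\iota_p(g)$.
\end{proof}

\begin{lemma}\label{lem-primitive}
For $f,g$ as in Proposition~\ref{prop-KM}, the extension $\K/\C(f,g)$ has degree $2m$ and has no proper intermediate fields.
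\end{lemma}
\begin{proof}
Let $S$ be the smooth affine surface $YZ=\chi(X)$. In the coordinates $f,g,Z$ its equation is
\[ Zg=Z\int_0^Z\chi'(f-\tfrac12w^2)\,dw+\chi(f-\tfrac12Z^2). \]
This has degree $2m$ in $Z$, because the coefficient of $Z^{2m}$ is a nonzero constant times $\frac m{2m-1}-\frac12$. So $S\to\Aff^2$ is finite of degree $2m$.

The map is \'etale where $Y\neq0$. The locus $Y=0$ consists of $m$ lines $X=x_i$, one for each root of $\chi$. Near these lines $Y,Z$ are local coordinates and $\omega=Y\,dZ\wedge dY/\chi'(X)$, so the ramification index along each is $2$.

The $i$'th line maps by $Z\mapsto(x_i+\frac12Z^2,\gamma(Z,x_i))$. This is birational onto its image, since $\gamma(Z,x_i)$ is odd and nonzero. The images are distinct, since $x_i$ is the unique critical value of $f$ on the normalization of the $i$'th image.

Thus the monodromy around each branch curve is a transposition. The monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Its point stabilizer is a maximal subgroup.
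\end{proof}

\begin{theorem}\label{thm-wild}
Let $\phi$ be given by the pair of Proposition~\ref{prop-KM}. Then $\phi$ is not a composite of tame endomorphisms and endomorphisms of index less than $2m$.
\end{theorem}
\begin{proof}
Suppose that $\phi$ is a composite of automorphisms, changes of variable, and endomorphisms of index less than $2m$. By Lemma~\ref{lem-primitive}, one factor has degree $2m$ and all the others have degree $1$. By Proposition~\ref{prop-limit}, the factor of degree $2m$ must be a change of variable. This contradicts Proposition~\ref{prop-reduced}.
\end{proof}

\section{A Weyl pair of orders 10 and 15}\label{sec-birch}
We apply Lemma~\ref{lem-integral} once more, now with an exponent that has a pole in the variable of integration. The resulting pair does not lie in $T$, but a conjugate of it does.

\begin{theorem}\label{thm-birch}
For every $c\in\C$, the elements $P,Q\in T$ of Theorem~\ref{ithm-birch} form a Weyl pair of orders $10$ and $15$. The corresponding endomorphism of $D$ is wild.
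\end{theorem}
\begin{proof}
The elements $U,K,F,H$ have orders $1,3,4,5$, so $P$ and $Q$ have orders $10$ and $15$. By Proposition~\ref{prop-reduced}, it remains to prove that $PQ-QP=1$.

Put $s=-x$, so that $ys-sy=1$ and $\theta=sy$. Let $R=A[s^{-1}]$ and $V=s^{-1}y\in R$. In the commutative ring $\C[s^{\pm1},h^{\pm1},\zeta]$, let $\rho=h^2-\zeta-s$ and
\[ G=\frac{\zeta^3-3\zeta s^2-2s^3}{6h}+\Bigl(\frac{s^2+\zeta^2}2-c\Bigr)h-\frac{\zeta h^3}6+\frac{h^5}{30}. \]
Differentiating, and then substituting $\zeta=h^2-\rho-s$, we obtain
\begin{equation}\label{eq-G}
\begin{split}
G_s&=\frac{s\rho}h,\qquad\qquad G_h=s^2-c+\frac{\rho^3+3s\rho^2}{6h^2},\\
G_\zeta&=\frac43h^3-2\rho h-2sh+\frac{\rho^2}{2h}+\frac{s\rho}h.
\end{split}
\end{equation}
The operators
\[ y=\partial_s+G_s,\qquad\delta=\partial_h-\frac1{2h}+G_h,\qquad q=\partial_\zeta+G_\zeta \]
commute. The operator $y$ raises the degree in $\zeta$ by one and multiplies the leading coefficient by the unit $-s/h$. Hence $\C[s^{\pm1},h^{\pm1},\zeta]$ is a free $R$-module on the elements $e_j=h^j$, $j\in\zed$, and $\delta,\zeta,q$ are $R$-linear.

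From the identity $V(\rho^ih^{j+1})=\rho^{i+1}h^j-is^{-1}\rho^{i-1}h^{j+1}$ we get
\begin{align*}
\rho h^j&=Ve_{j+1},\\
\rho^2h^j&=V^2e_{j+2}+s^{-1}e_{j+1},\\
\rho^3h^j&=V^3e_{j+3}+(Vs^{-1}+2s^{-1}V)e_{j+2}.
\end{align*}
Put $L_0=3sV^2+Vs^{-1}+2s^{-1}V$ and $L=L_0+6(s^2-c)$. Then \eqref{eq-G} gives
\begin{align*}
6\,\delta e_j&=V^3e_{j+1}+Le_j+6j\,e_{j-1},\\
\zeta e_j&=e_{j+2}-Ve_{j+1}-se_j,\\
qe_j&=\tfrac43e_{j+3}-2Ve_{j+2}+(\tfrac12V^2-2s)e_{j+1}+(y+\tfrac12s^{-1})e_j.
\end{align*}
The term $-1/2h$ in $\delta$ was chosen so that $e_{-1}$ does not occur in $\delta e_0$. Thus $\V=\bigoplus_{j\geq0}Re_j$ is stable under $\delta$, $\zeta$ and $q$, and Lemma~\ref{lem-integral} applies. Write $e_j=E_je_0$ in the cokernel. Then
\[ E_1=-V^{-3}L,\qquad E_2=E_1^2-6V^{-3},\qquad E_3=E_1E_2-12V^{-3}E_1. \]
Setting $F_0=-VE_1-s=V^{-2}L-s$, we obtain the Weyl pair
\begin{equation}\label{eq-pair}
\begin{split}
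P_0&=E_2+F_0,\\
Q_0&=\tfrac43E_3+2F_0E_1+12V^{-2}+\tfrac12(2y+s^{-1}-V^{-1}L).
\end{split}
\end{equation}

We now apply the inner automorphism $a\mapsto a^*=(\theta-1)^{-1}a(\theta-1)$. We compute it in the graded quotient ring of $A$ for the Euler grading, in which $s$ has degree $1$ and $y$ has degree $-1$. Let $y$ act on the formal powers $s^\lambda$ as $d/ds$. An element $a$ of degree $n$ then acts by $s^\lambda\mapsto r(\lambda)s^{\lambda+n}$, and the rational function $r$ determines $a$. Passing to $a^*$ multiplies $r$ by $(\lambda-1)/(\lambda+n-1)$. For $n\geq1$, the element $y^{-n}b(\theta)$ has $r=b(\lambda)/((\lambda+1)\cdots(\lambda+n))$.

We have $Vs^\lambda=\lambda s^{\lambda-2}$ and $L_0s^\lambda=(3\lambda^2-3\lambda-1)s^{\lambda-3}$. These rules give the following table.
\[ \renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
a&n&r(\lambda)&a^*\\ \hline
V^{-1}&2&\dfrac1{\lambda+2}&y^{-2}(\theta-1)\\
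V^{-1}s^2&4&\dfrac1{\lambda+4}&y^{-4}(\theta^2-1)(\theta+2)\\
V^{-3}L_0&3&\dfrac{3\lambda^2-3\lambda-1}{(\lambda^2-1)(\lambda+3)}&y^{-3}(3\theta^2-3\theta-1)\\
V^{-2}L_0-s&1&\dfrac{\lambda(2\lambda-3)}{\lambda^2-1}&y^{-1}(2\theta-3)\\
2y+s^{-1}-V^{-1}L_0&-1&-\dfrac{\lambda(\lambda-2)}{\lambda-1}&-y
\end{array} \]
The first two rows show that $(V^{-1})^*=U$ and $(V^{-1}(s^2-c))^*=K$. The other three then give
\[ E_1^*=H,\qquad F_0^*=F,\qquad(2y+s^{-1}-V^{-1}L)^*=-y-6K. \]
It follows that $E_2^*=H^2-6U^3$ and $E_3^*=H^3-6HU^3-12U^3H$. Substituting in \eqref{eq-pair} gives $P_0^*=P$ and $Q_0^*=Q$.
\end{proof}

\begin{remark}\label{rmk-birch}
Let $c=0$, and filter $T$ by giving $x$ weight $2$ and $y$ weight $3$. In terms of the commutative variable $v=-6x^3/y^2$, the leading forms of $P$ and $Q$ are $-x\,a(v)/6$ and $-y\,b(v)/54$, where
\begin{align*}
a&=v^3+6v^2+15v+12,\\
b&=2v^5+18v^4+72v^3+144v^2+135v+27.
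\end{align*}
These satisfy $b^2-4va^3=27(3v^2+14v+27)$. Putting $v=w^3$ gives Birch's example \cite{BCHS} of a square and a cube of degree $30$ whose difference has degree only $6$.
\end{remark}

We do not know whether reduced Weyl pairs exist with orders other than $\{2m,m(2m-1)\}$ and $\{10,15\}$. By the proofs of Theorem~\ref{thm-class} and Corollary~\ref{cor-dix}, any counterexample to Conjecture~\ref{conj} gives a reduced pair. Classifying reduced pairs is therefore one possible route to the conjecture.

\end{document}
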